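\documentclass[prl,onecolumn,amsmath,amssymb,aps]{revtex4}
\newcommand\etab{\bar\eta}
\begin{document}

\title{Rare regions at the random field fixed point:
dimensional reduction already fails just below six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find that the zero-temperature fixed point of the random field $O(N)$
model has a cusp and violates dimensional reduction in $d=6-\epsilon$, for
arbitrarily small $\epsilon$ and every finite $N$, including the Ising case.
The cause is a class of rare regions that carry metastable states and whose
probability does not depend on their size. A saddle-point calculation
controlled by $\epsilon$ gives $\etab-\eta=2-\theta\sim\exp(-C_N/\epsilon^3)>0$,
with $C_N$ in closed form. The dimension above which dimensional reduction is
exact, currently placed near or below $5.1$ for the Ising case, is therefore
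$6$. For Dyson's hierarchical model we prove, without a small parameter, that
every interacting fixed point has a cusp.
\end{abstract}

\maketitle

To all orders of perturbation theory, a ferromagnet in a random field has the
critical exponents of the pure system in two fewer dimensions~\cite{AIM,PS}.
This dimensional reduction (DR) follows from a supersymmetry (SUSY), and it is
known to be wrong in $d=3$~\cite{Imbrie}. Tarjus and Tissier~\cite{TT} traced
its failure to a cusp in the second cumulant of the renormalized random field.
From a truncated functional renormalization group (FRG) they concluded that
the cusp appears only below a dimension $d_c(N)<6$. Above $d_c$, DR would be
exact, and only a weak singularity, of order $1/\epsilon^2$ in $d=6-\epsilon$,
would remain. The latest FRG estimate is $d_c(1)=5.11\pm0.09$~\cite{TTB}, while
a two-loop study of SUSY-breaking operators gives $4.2$--$4.6$~\cite{KRT}.
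Simulations exclude DR in $d=4$ and are compatible with it in
$d=5$~\cite{Fytas}. An older possibility is that multiple solutions of the
field equation violate DR by exponentially small terms in all
$d<6$~\cite{Parisi,Angelini}. Instantons have been studied with this
motivation~\cite{Dotsenko}, but to our knowledge no such correction to a
critical exponent has been derived.

In this letter we derive it. For fixed $N$ and $\epsilon\to0$, the difference
$\etab-\eta=2-\theta$, which vanishes under DR, is strictly positive, and
\begin{equation}\label{main}
\ln(\etab-\eta)=-\frac{C_N}{\epsilon^3}\big[1+O(\epsilon\ln\epsilon)\big],
\qquad C_N=\frac{384\,(N+8)^3}{5\pi^2\,(N-1+3\sqrt3)^2}.
\end{equation}
In particular $C_1=10368/(5\pi^2)\simeq210$. The fixed point has a linear cusp
of the same exponential order, and the singularity of order $1/\epsilon^2$
turns out to be an artifact of fixed-order perturbation theory. These results
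come from the saddle-point method, with the neglected terms estimated by power
counting. They have the status of an instanton calculation and are not
mathematical theorems. Our last result, on the hierarchical model, is a theorem.

We work at zero temperature with an $N$-component field and the energy
\begin{equation}
E[\phi]=\int d^dx\Big[\frac12(\partial\phi)^2+\frac\tau2\phi^2
+\frac g4(\phi^2)^2-(h+J)\cdot\phi\Big],
\end{equation}
where $h$ is a Gaussian white noise of unit variance and $J$ is a source. At
criticality the ground-state correlators, per component, are
$G_c=\overline{\phi h}=1/(Zq^2)$ and
$G_d=\overline{\phi\phi}=\Delta/(Z^2q^4)$. The renormalized stiffness and
disorder variance at length $\rho\sim1/q$ scale as $Z\sim\rho^{\eta}$ and
$\Delta\sim\rho^{2\eta-\etab}$, so that
\begin{equation}\label{ratio}
\etab-\eta=-\frac{d\ln(\Delta/Z)}{d\ln\rho}.
\end{equation}
The SUSY theory replaces the ground-state value of an observable $O$ by the sum
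$\sum_\alpha{\rm sgn}(\det H_\alpha)\,O(\phi_\alpha)$ over all stationary
points of $E$, with Hessian
\begin{equation}
H_{\mu\nu}=(-\partial^2+\tau+g\phi^2)\delta_{\mu\nu}+2g\phi_\mu\phi_\nu .
\end{equation}
We use three known properties of that theory~\cite{PS,Cardy,KRT}. The ratio
$\Delta/Z$ is not renormalized, whatever the value of $g$ and however many
stationary points there are. Near $d=6$, all couplings other than $\tau$, $g$,
$Z$ and $\Delta$ are irrelevant (we return below to operators of very high
order). Finally, the dimensionless coupling flows to
\begin{equation}\label{gstar}
g=\frac{32\pi^3\epsilon}{N+8}+O(\epsilon^2).
\end{equation}
By the first property, Eq.~(\ref{ratio}) has no perturbative part. An
exponentially small contribution to it is thus unambiguous.

The two averages differ only in samples with several stationary points. Since
the signs add up to one, such a sample has a stationary point where $H$ has a
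negative eigenvalue. Changing variables from $h$ to $\phi$ gives the mean
density of stationary points,
\begin{equation}\label{KR}
{\cal D}\phi\;|\det H|\,
\exp\Big\{-\frac12\int\big[(-\partial^2+\tau+g\phi^2)\phi\big]^2\Big\}.
\end{equation}
At lowest order this is the six-dimensional Gaussian measure of covariance
$q^{-4}$, and the critical $\tau$ normal-orders the potential in $H$. Large
smooth fields $\phi\sim g^{-1/2}$ cost only $O(1/\epsilon)$, but they cannot
destabilize $H$: they add a positive matrix to it, and their feedback on the
fluctuations is smaller by a factor $g$. To lower $H$, the field must instead
fluctuate abnormally \emph{little} in some region. We look for the optimal such
fluctuation, in the manner of Lifshitz~\cite{Lifshitz}.

For any trial mode $\Psi(x)$, the Gaussian probability that
$\langle\Psi,H\Psi\rangle\le0$ is at most the average of
$e^{-\langle\Psi,H\Psi\rangle}$. This average is $e^{-S[\Psi]}$, with
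\begin{equation}\label{S}
S[\Psi]=\int(\partial\Psi)^2+W[\lambda],\qquad
W[\lambda]=\frac12{\rm Tr}\big[\ln(1+\partial^{-4}\lambda)-\partial^{-4}\lambda\big],
\end{equation}
and $\lambda_{\mu\nu}=2g(\Psi^2\delta_{\mu\nu}+2\Psi_\mu\Psi_\nu)$. Write the
logarithm as
$\int_0^\infty(dt/t)\,{\rm Tr}[e^{-t\partial^4}-e^{-t(\partial^4+\lambda)}]$
and apply the Golden--Thompson inequality
${\rm Tr}\,e^{-A-B}\le{\rm Tr}\,e^{-A}e^{-B}$. This gives
\begin{equation}\label{GT}
W[\lambda]\ge\frac12\int\frac{d^6x\,d^6q}{(2\pi)^6}\,
{\rm tr}\Big[\ln\Big(1+\frac{\lambda(x)}{q^4}\Big)-\frac{\lambda(x)}{q^4}\Big]
=-\frac1{768\pi^2}\int d^6x\;{\rm tr}\,\lambda^{3/2}.
\end{equation}
The momentum integral converges, so the result does not depend on the
ultraviolet cutoff. The bound becomes an equality when $\lambda$ varies slowly
on the length $\ell=\lambda^{-1/4}$. The eigenvalues of $\lambda$ are
$6g\Psi^2$ (once) and $2g\Psi^2$ ($N-1$ times). With $N_*=N-1+3\sqrt3$ we obtain
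\begin{equation}\label{S0}
S[\Psi]\ge\int\Big[(\partial\Psi)^2-\frac23\gamma|\Psi|^3\Big],\qquad
\gamma=\frac{(2g)^{3/2}N_*}{512\pi^2}.
\end{equation}
The term $|\Psi|^3$ is marginal in six dimensions, which is why the cost of a
region will not depend on its size.

Maximizing the right-hand side of Eq.~(\ref{S0}) over the amplitude of $\Psi$
gives $[\int(\partial\Psi)^2]^3/(3\gamma^2[\int|\Psi|^3]^2)$. The sharp Sobolev
inequality~\cite{Sobolev} states that
$[\int(\partial\Psi)^2]^3\ge(1152\pi^3/5)[\int|\Psi|^3]^2$. Equality holds only
for multiples, translates and dilates of $e\,\psi$, where $e$ is a fixed unit
vector and
\begin{equation}
\psi=(1+x^2)^{-2},\qquad-\partial^2\psi=U\psi,\qquad U=24\,\psi .
\end{equation}
This is the profile of the Fubini--Lipatov instanton~\cite{Lipatov}. We measure
lengths in units of its size $\rho$. The optimal mode is
$\Psi=\sqrt\kappa\,e\,\psi$ with $\kappa=(24/\gamma)^2\sim\epsilon^{-3}$.
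Equation~(\ref{gstar}) gives $\gamma^2=\pi^5N_*^2\epsilon^3/(N+8)^3$, so every
shape costs at least
\begin{equation}\label{Sstar}
S_*=\frac{384\pi^3}{5\gamma^2}=\frac{C_N}{\epsilon^3}.
\end{equation}

This cost is attained. For the optimal mode $\lambda\sim\epsilon^{-2}$, so
$\ell\sim\epsilon^{1/2}$, and Eq.~(\ref{GT}) is saturated up to gradient terms
of relative order $\ell^2\sim\epsilon$. Tilt the measure by
$e^{-\langle\Psi,H\Psi\rangle}$. The covariance becomes
$(\partial^4+\lambda)^{-1}$, and the variance of each eigencomponent of $\phi$
drops by $\sqrt\lambda/(256\pi^2)$. The mean Hessian is then
\begin{equation}\label{meanH}
H_\parallel=-\partial^2-U,\qquad
H_\perp=-\partial^2-\frac{N+1+\sqrt3}{N_*}\,U ,
\end{equation}
along and across $e$. It has the zero mode $e\psi$. The potential, averaged
over the region, is a sum over $\ell^{-6}\sim\epsilon^{-3}$ correlation volumes
and fluctuates only by $O(\epsilon^{3/2})$. The tilted ensemble is thus
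concentrated at the instability threshold, and undoing the tilt costs $S_*$ at
leading order.

The same counting controls the corrections. In units of $\ell$, the tilted
theory is weakly coupled. Each neglected vertex, whether it comes from
Eq.~(\ref{KR}) or from the adjustment of the soft mode to the fluctuations,
carries at least one power of $g$. Such vertices change the action per
correlation volume by $O(\epsilon\ln\epsilon)$, the logarithm being that of
$\rho/\ell$. So does the continuation to $d=6-\epsilon$. The total correction is
$O(\epsilon^{-2}\ln\epsilon)$.

The optimal region has just one soft mode. By stereographic projection, the
eigenvalues of $-\partial^2v=\omega Uv$ are $\omega=(l+2)(l+3)/6=1,2,\dots$.
Hence $H_\parallel\ge-\partial^2/2$ on functions orthogonal to $U\psi$. The
operator $H_\perp$ is stable because $N+1+\sqrt3<N_*$. We may therefore minimize
$E$ at a fixed value of $a=\int U\psi\,e\cdot\phi/\int U\psi^2$. Shifting the
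origin of $a$ to remove the cubic term, we get
\begin{equation}\label{Landau}
E(a)=E(0)-fa-\frac r2a^2+\frac u4a^4,\qquad
\phi(a)=\phi_0+a\,e\psi+a^2\chi+\cdots .
\end{equation}
Here $u=g\int\psi^4=\pi^3g/210$, $r=-\langle e\psi,He\psi\rangle$ and
$\chi=-gH^{-1}\psi^2[\phi_0+2e(e\cdot\phi_0)]$, with $H$ inverted on the
constrained subspace.

Undoing the tilt gives $r$ the weight $e^{-\kappa r}$, since the tilted
distribution is flat on the scale $1/\kappa\ll\epsilon^{3/2}$. Double wells thus
have $r\sim\epsilon^3$, minima near $\pm a_0$ with
$a_0=\sqrt{r/u}\sim\epsilon$, and $|f|\lesssim\epsilon^4$. This justifies the
truncation in Eq.~(\ref{Landau}). Adding a multiple of $eU\psi$ to $h$ changes
$f$ and leaves $r$, $u$ and $\phi(a)$ unchanged, so $f$ is uniformly distributed
over its narrow range. The density of regions of center $x_0$ and size $\rho$ is
therefore
\begin{equation}\label{density}
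P\,e^{-\kappa r}\,dr\,df\,\frac{d^6x_0\,d\rho}{\rho^7},\qquad
\ln P=-\frac{C_N}{\epsilon^3}\big[1+O(\epsilon\ln\epsilon)\big],
\end{equation}
with $e$ uniform on the sphere. At the fixed point $P$ is independent of $\rho$.
The regions are exponentially dilute, and we work to first order in $P$.

The functional $W$ can be tested against a known two-loop result. Take $N=1$ and
two replicas whose sources differ infinitesimally, at a distance $L$ from the
origin. Near the origin their difference $v$ solves $Hv=0$. To first order in the
potential, $\ln v(0)$ is shifted by $-3g\int{:}\phi^2{:}/(4\pi^3x^4)$. The moment
$\overline{v(0)^m}$ is then multiplied by $e^{-W[\lambda]}$, with
$\lambda=\mu/x^4$ and $\mu=16m\epsilon/3$. Writing $W=F(\mu)\ln L$, we identify
$F$ as the anomalous dimension of Feldman's operator
$\sum_{ab}|\phi_a-\phi_b|^m$~\cite{Feldman}, at leading order for fixed
$m\epsilon$.

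As in large-charge calculations~\cite{Badel}, we map space to the cylinder
$\mathbb R\times S^5$. There $\partial^4$ has eigenvalues
$[\omega^2+(j-1)^2][\omega^2+(j+1)^2]$, with $\omega$ real, $j\ge2$ and
degeneracy $j^2(j^2-1)/12$. Integration over $\omega$ yields
\begin{equation}\label{F}
F(\mu)=\sum_{j\ge2}\frac{j^2(j^2-1)}{24}
\Big[\sqrt{2j^2+2+2\sqrt{(j^2-1)^2+\mu}}-2j-\frac{\mu}{4j(j^2-1)}\Big].
\end{equation}
At small $\mu$,
\begin{equation}
F\simeq-\frac{\mu^2}{24}\sum_{j\ge2}\Big[\frac{j}{16(j^2-1)^2}+\frac1{64j(j^2-1)}\Big]
=-\frac{\mu^2}{24}\Big[\frac5{256}+\frac1{256}\Big]=-\frac{m^2\epsilon^2}{36}.
\end{equation}
The remaining term of order $\epsilon^2$ is linear in $m$. It is fixed by the
value $\eta/2=\epsilon^2/108$ at $m=1$. The total is $-m(3m-4)\epsilon^2/108$,
which is exactly the diagrammatic result~\cite{Feldman,KRT}.

We now draw four consequences.

(1) \emph{The exponents violate DR.} In a double well, the SUSY prescription
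adds the metastable minimum to the ground state and subtracts the saddle. As $f$
varies, these two extra solutions cover the interval $|a|<a_0$ once. Along them
$df=(3ua^2-r)\,da$, and the sign of this Jacobian is the sign of $\det H$. The
ground-state average minus the SUSY average is therefore
\begin{equation}\label{deltaO}
\delta\overline O=-\int\frac{d^6x_0\,d\rho}{\rho^7}\,P\int_0^\infty\!dr\,e^{-\kappa r}
\int_{-a_0}^{a_0}\!da\,(3ua^2-r)\,\langle O(\phi(a))\rangle
=-Q\int\frac{d^6x_0\,d\rho}{\rho^7}\,\frac12\langle\partial_a^2O\rangle ,
\end{equation}
where brackets denote the average over $\phi_0$. In the second step we expanded
in $a$. The constant and odd terms integrate to zero, and
$\int_{-a_0}^{a_0}(3ua^2-r)a^2da=8ua_0^5/15$. Hence
\begin{equation}
Q=\sqrt\pi\,P\,u^{-3/2}\kappa^{-7/2}>0 .
\end{equation}
For $G_d$, $\frac12\partial_a^2O$ consists of $\psi\psi/N$ and of mixed terms
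$\chi\phi_0$. For $G_c$, only a mixed term $\chi h$ appears. The Fourier transform
$\hat\psi(q)$ behaves as $4\pi^3/q^2$ at small $q$ and decays exponentially at
large $q$. The first term thus gives
\begin{equation}\label{log}
\delta G_d(q)=-\frac QN\int\frac{d\rho}\rho\,\rho^4\hat\psi(q\rho)^2
\simeq-\frac{16\pi^6Q}{Nq^4}\int^{1/q}\frac{d\rho}\rho .
\end{equation}

The mixed terms cannot cancel this logarithm, because $\chi$ carries a factor
$g$. We must only check that no large length compensates that factor. Their
leading parts are $gQ\,T(q)/q^6$ in $G_d$ and $gQ\,T(q)/q^4$ in $G_c$, up to
constants. Here $T(q)=\int\psi^2e^{-iqx}v_q$, and $v_q$ is the screened plane
wave defined by $(\partial^4+\lambda)v_q=q^4e^{iqx}$. Outside the core,
$\psi^2\simeq x^{-8}$ and $\lambda\simeq R^4/x^8$ with $R\sim\epsilon^{-1/2}$, so
the wave is expelled from $|x|\ll R$. Rescaling $x$ by $R$ gives
$T(q)=R^{-2}\tilde T(qR)$, whose $q^2$ coefficient is independent of $R$. That
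coefficient is finite: the first Born term does not depend on $q$, and the kernel
of the next ones decays as $x^{-10}$. The constant $T(0)$ merely shifts the
critical $\tau$, and the $q^2$ term changes $d\ln Z/d\ln\rho$ by $O(\epsilon Q)$.

Seen from larger scales, the regions of size $\rho$ renormalize the local
couplings. The shifts of $\tau$ and $g$ do not affect $\Delta/Z$, by SUSY.
Equation~(\ref{log}) lowers $\ln\Delta$ by the same amount at every scale. From
Eq.~(\ref{ratio}),
\begin{equation}\label{result}
\etab-\eta=2-\theta=\frac{16\pi^6}{N}\,Q\,[1+o(1)]>0 .
\end{equation}
Since $Q/P$ is a power of $\epsilon$, this is Eq.~(\ref{main}).

(2) \emph{The fixed point has a linear cusp.} Introduce an infrared mass $k$.
For two close uniform sources, the zero-momentum disconnected correlator contains
the term $-\frac12A|J_a-J_b|$, where $A$ is the mean sum of the squared
magnetization jumps per unit volume and unit source~\cite{aval}. The mass gives
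$\hat\psi(0)=4\pi^3/(k\rho)^2$, and it lowers $r$ by
$(k\rho)^2\int\psi^2=\pi^3(k\rho)^2/6$. The source moves $f$ at the rate
$\hat\psi(0)$. When $f$ crosses zero, the magnetization jumps by
$2a_0\hat\psi(0)$. Restoring the powers of $\rho$, we find for $N=1$
\begin{equation}\label{cusp}
A=P\int\frac{d\rho}{\rho}\,\rho^7e^{-\pi^3\kappa(k\rho)^2/6}
\Big[\frac{4\pi^3}{(k\rho)^2}\Big]^3\int_0^\infty\!dr\,e^{-\kappa r}\,\frac{4r}u
=\frac{128\sqrt6\,\pi^8P}{u\,\kappa^{5/2}}\;k^{-7}.
\end{equation}
For $N>1$ there is an additional positive angular average. The integral is
dominated by $k\rho\sim\epsilon^{3/2}$, where the small-$k$ forms used are valid.
Since $G_d\sim k^{-4}$ and $J\sim k^3$, the dimensionless cusp amplitude is
$k^7A$. It is a positive constant of order $e^{-C_N/\epsilon^3}$. Amputating the
external propagators transfers the cusp to the second cumulant of the
renormalized random field.

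Regions of one fixed size contribute to $k^7A$ in proportion to $k$. This
reproduces the known eigenvalue of a cuspy perturbation, equal to $1$ in
$d=6$~\cite{TBT}. Such a perturbation does decay under renormalization, but rare
regions regenerate it at every scale.

(3) \emph{No operator becomes marginal at order $1/\epsilon^2$.} For $N=1$,
Feldman's operator has the eigenvalue $(m-2)(1-\epsilon/2)+F$. If $F$ is replaced
by its two-loop value, this changes sign at $m\simeq36/\epsilon^2$. That
extrapolation underlies both the instability proposed in Ref.~\cite{Feldman} and
the weak singularity of Ref.~\cite{TT}. Its validity was questioned in
Ref.~\cite{Rychkov}, and Eq.~(\ref{F}) shows that it requires $m\epsilon\ll1$. By
Eq.~(\ref{GT}),
\begin{equation}
F\ge-\frac{\pi\mu^{3/2}}{768}=-\frac{\pi}{36\sqrt3}\,(m\epsilon)^{3/2},
\end{equation}
with asymptotic equality at large $m\epsilon$. The linearization of $\ln v(0)$
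holds as long as the induced potential, of order $\epsilon\sqrt\mu/x^2$, is small
compared with $1/x^2$, that is for $m\ll\epsilon^{-3}$. In this whole range
$|F|\ll m$. All these operators with $3\le m\ll\epsilon^{-3}$ are therefore
irrelevant.

(4) \emph{In the hierarchical model, the cusp is present at every interacting
fixed point.} Consider Dyson's model with scalar spins and Gaussian random
fields~\cite{hier}. A block of level $j$ is made of $n\ge2$ blocks of level
$j-1$. Its total spin ${\cal M}$ contributes $-\frac12(n\sigma)^{1-j}{\cal M}^2$
to the energy, where $\sigma=n^{2/d}$ defines the effective dimension. We take
$d>4$, so that $b=\sigma/\sqrt n<1$. The non-mean-field range is $4<d<6$.

Let $M(x)$ be the ground-state spin of a level-$j$ block in the uniform field
$n^{-j/2}x$, divided by $(\sigma\sqrt n)^j$. It is a random nondecreasing
function. The identity $\frac12{\cal M}^2=\max_z(z{\cal M}-\frac12z^2)$ gives the
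exact recursion
\begin{equation}\label{rec}
M(x)=\frac{z(x)-x/\sqrt n}{\sigma\sqrt n},\qquad
z(x)=\arg\max_z\Big[\sum_{i=1}^n\int_0^zM_i-\frac12\Big(z-\frac x{\sqrt n}\Big)^2\Big],
\end{equation}
where the $M_i$ are the independent functions of the sub-blocks. At every level
$M(x)=\tilde M(x+G)$, where $G$, the rescaled mean random field of the block, is a
standard Gaussian variable independent of $\tilde M$. We call \emph{fixed point} a
law of this form, with $\overline{|M(0)|}<\infty$, for which the maximum in
Eq.~(\ref{rec}) is always attained and which Eq.~(\ref{rec}) leaves invariant. The
high-temperature and Gaussian fixed points are affine functions, with slopes $0$
and $s_*=(1-1/\sigma)/n$.

\emph{Theorem. At any fixed point, either $M$ is almost surely affine with slope
$0$ or $s_*$, or $M$ has jumps with positive probability. In the second case there
is a cusp at every $x$:}
\begin{equation}\label{thm}
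\liminf_{\delta\to0}\;|\delta|^{-1}\,\overline{[M(x+\delta)-M(x)]^2}>0 .
\end{equation}

\emph{Proof.} Suppose that $\tilde M$ has jumps of sizes $S_\alpha$ at points
$y_\alpha$. By averaging over $G$ and using Fatou's lemma, the left side of
Eq.~(\ref{thm}) is at least the mean of
$\sum_\alpha S_\alpha^2e^{-(y_\alpha-x)^2/2}/\sqrt{2\pi}$, which is positive. It
remains to show that an almost surely continuous $M$ is affine.

We first bound the slopes, using Griffiths' idea that all sub-blocks can be
atypical at once~\cite{Griffiths}. If $M$ is continuous, so is $z(x)$, and
\begin{equation}\label{stat}
z-\sum_iM_i(z)=x/\sqrt n .
\end{equation}
Thus $z(x)$ is injective and unbounded in both directions, so it is an increasing
bijection of $\mathbb R$. If the $M_i$ have mean secant slope $s$ on an interval,
it follows that $s<1/n$ and that $M$ has, on the corresponding interval, the
secant slope
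\begin{equation}
\Phi(s)=\frac{s}{\sigma(1-ns)} .
\end{equation}
Let $s_0$ be the supremum of the values $s$ that are exceeded, with positive
probability, by the secant slope on some fixed interval. By continuity, almost
surely no secant slope exceeds $s_0$. For $0\le s<s_0$, independence implies that
all $n$ sub-blocks exceed $s$ on a common interval with positive probability.
Hence $s<1/n$ and $\Phi(s)\le s_0$. Letting $s\to s_0$ gives
$\Phi(s_0)\le s_0$, that is $s_0\le s_*$. In particular, the left side of
Eq.~(\ref{stat}) has slope at least $1/\sigma$.

Next take nested blocks $B_0\supset B_1\supset\cdots\supset B_j$ of successive
levels. Put $x_0=0$, and let $x_{i+1}$ be the maximizer $z(x_i)$ for $B_i$. Since
the law is a fixed point, adding deeper levels does not change the joint law of the
upper ones. Equation~(\ref{stat}) gives
$\overline{|x_{i+1}|}\le b\,\overline{|x_i|}+n\sigma\overline{|M(0)|}$, so
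$\overline{|x_i|}$ is bounded uniformly in $i$.

Let $t$ be the mean of the $n$ variables $G$ of the sub-blocks of $B_j$, and call
its Gaussian density $\varphi$. These sub-blocks have functions
$\hat M_i(\cdot+t)$, with the $\hat M_i$ independent of $t$. Raise $t$ by
$\delta$, all else fixed. Their sum rises pointwise by at most
$ns_*\delta\le\delta$. In Eq.~(\ref{stat}), if $\sum_iM_i$ rises by at most
$\delta$ and $x$ rises by $\delta x$, then $z$ rises by at most
$\sigma\delta+b\,\delta x$. At fixed $x$, $M$ rises by at most $\delta/\sqrt n$.
None of these quantities decreases. Applying this at each level gives
$0\le\delta x_{j+1}\le\sigma\delta/(1-b)$.

The common argument $y=x_{j+1}+t$ is therefore a function of $t$ with secant slopes
between $1$ and $K=1+\sigma/(1-b)$. Its value $y_0$ at $t=0$ has
$\overline{|y_0|}$ bounded uniformly in $j$. Given all the other variables, $y$
has a density, and this density is at least $\varphi(|y|+|y_0|)/K$.

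Set $c(y)=n^{-1}\sum_i\hat M_i'(y)$ and $D(y)=c(y)-\Phi(c(y))$. Then
$0\le D\le s_*$, and $D$ vanishes only where $c$ equals $0$ or $s_*$. Let $c_j$ be
the value of $c$ at the actual $y$. It exists almost surely, because $y$ has a
density. The slope of $B_j$ at $x_j$ is $\Phi(c_j)$. Since $B_j$ is one of $n$
exchangeable sub-blocks of $B_{j-1}$, we have
$\overline{\Phi(c_j)}=\overline{c_{j-1}}$. The sequence $\overline{c_j}$ is thus
nondecreasing and bounded, and its increments tend to zero. On the other hand, for
any $Y,Y'>0$,
\begin{equation}
\overline{c_j}-\overline{c_{j-1}}\ \ge\ \frac{\varphi(Y+Y')}K
\Big[\,\overline{\int_{-Y}^YD(y)\,dy}-2Ys_*\,{\rm Prob}(|y_0|>Y')\Big].
\end{equation}
The first term in the bracket does not depend on $j$, and the second is uniformly
small for large $Y'$. Hence $D=0$ almost everywhere, almost surely.

For almost every $x$, the $n$ independent slopes $M_i'(x)$ are then either all $0$
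or all $s_*$. They are therefore nonrandom. Their mean $\overline{M'(x)}$ is the
Gaussian convolution of a bounded function, so it is continuous. As it takes only
two values, it is constant. Since $M$ is Lipschitz, it is affine with slope $0$ or
$s_*$. $\Box$

The theorem does not construct the interacting fixed point, whose existence for
$4<d<6$ is supported by perturbation theory and by numerics~\cite{hier}. It shows
that this fixed point has no cuspless window. The truncated FRG predicts such a
window for the closely related long-range chain~\cite{BTT}.

To conclude, the link between the cusp and the failure of DR found in
Ref.~\cite{TT} holds, but both set in at the upper critical dimension. The regions
responsible require of order $\epsilon^{-3}$ modes to be quiet together. They
leave no trace at any order in $\epsilon$, and they lie in a far tail of the
renormalized disorder that a truncation to a few cumulants is not designed to
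resolve. Because $C_1$ is large, our result does not conflict with the accuracy of
DR in simulations at $d=5$, where Eq.~(\ref{main}) is in any case not controlled.
We have not computed the subleading terms of $\ln P$. Nor do we determine whether
the dimension $d\simeq5.1$ found by the FRG marks a sharp crossover or a true
singularity at which the cusp becomes large. In either case, DR is not exact
throughout the interval between that dimension and six.

\end{document}
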